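\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,a4wide}

\newcommand\N{\mathbb N}
\newcommand\C{\mathcal C}
\newcommand\model{\vDash}
\newcommand\fii{\varphi}
\newcommand\ep{\varepsilon}
\newcommand\vc[1]{\overline{#1}}
\newcommand\num[1]{\underline{#1}}
\newcommand\p[1]{\langle#1\rangle}
\newcommand\sset{\subseteq}
\newcommand\bez{\smallsetminus}
\newcommand\nul{\varnothing}
\newcommand\ec{\mathit{EC}}
\newcommand\tprf{\mathit{REP}_{\mathrm{PRF}}}
\newcommand\tprfu{\mathit{REP}_U}
\newcommand\nsop{\mathrm{NSOP}_1}
\newcommand\sop{\mathrm{SOP}_1}
\newcommand\sucf{\mathrm{succ}}
\newcommand\pred{\mathrm{pred}}
\DeclareMathOperator\Sp{Sp}
\renewcommand\theenumi{(\roman{enumi})}
\renewcommand\labelenumi{\textup{\theenumi}}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Que}[Thm]{Question}
\newtheorem{Cl}[Thm]{Claim}
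\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\title{Recursive functions, Horn theories, and finite axiomatizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Je\v r\'abek proved that a theory can represent all partial recursive functions without interpreting Robinson's
theory~$R$, by showing that no consistent existential theory interprets~$R$. We extend this to all consistent Horn
theories, of any quantifier complexity, and we show that the restriction to Horn clauses is optimal. In particular,
combinatory logic, given by two equations and an inequation, represents all partial recursive functions and does not
interpret~$R$. We also construct a single consistent sentence that represents all partial recursive functions and has
only $\nsop$ completions, so that none of its consistent extensions interprets~$R$. Both questions left open in
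Je\v r\'abek's paper are answered in the negative.
\end{abstract}

\section{Introduction}\label{sec:intro}

Tarski, Mostowski, and Robinson~\cite{tmr} gave two ways of proving that a consistent theory is essentially
undecidable. One may check that it represents the recursive functions, or one may interpret in it a weak arithmetic,
such as the finitely axiomatized theory~$Q$ or its subtheory~$R$. The second condition implies a form of the first, as
all partial recursive functions (prf) are representable in~$R$.

Je\v r\'abek~\cite{jer} showed that the converse fails. His counterexample is the theory $\tprf$, whose axioms are
quantifier-free sentences listing the values of all prf. More generally, he proved that no consistent existential theory
interprets~$R$. The reason is that such a theory is compatible with the theory $\ec_L$ of existentially closed
structures, and $\ec_L$ is tame: it eliminates the quantifier $\exists^\infty$, also in imaginary sorts, and it has the
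property $\nsop$. The latter was found independently by Kruckman and Ramsey~\cite{kr}.

The theory $\tprf$ is an infinite table. A theory of computation would normally derive the entries of this table from
finitely many general laws, and this puts it out of reach of Je\v r\'abek's theorem: a sentence with no finite model is
not interpretable in any consistent existential theory. Since general laws are universally quantified, and universal
quantifiers are just what $R$ has and $\tprf$ lacks, we are led to ask:
\begin{Que}\label{que:main}
If a consistent finitely axiomatized theory represents all prf, must it interpret~$R$? Must at least one of its
consistent extensions do so?
\end{Que}
Many essentially undecidable theories below~$R$ have been found since, see Cheng~\cite{cheng} and
Visser~\cite{vis:ehu}, but no such theory can be finitely axiomatized. The method of Hanf~\cite{hanf} does produce
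finitely axiomatized essentially undecidable theories that fail to interpret~$R$ because they have incomplete Turing
degree. However, for the same reason they fail to represent all prf.

We will answer both parts of Question~\ref{que:main} negatively. Our main result is that \emph{no consistent Horn theory
interprets~$R$} (Corollary~\ref{cor:horn}). There is no restriction on the language, on the number of axioms, or on their
quantifiers. This includes the case of existential theories, as diagrams of structures are Horn theories. It also applies
to combinatory logic, which is thus a natural counterexample with three axioms. We prove that Horn clauses mark the exact
boundary: admitting any further propositional form allows us to write a consistent universal sentence that implies~$Q$
(Theorem~\ref{thm:dich}). The argument also shows that consistent Horn theories do not interpret the theory of the random
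graph, which answers \cite[Question~4.8]{jer}.

For the proof, we replace existentially closed structures with atomless Boolean powers. In a Boolean power, any two
tuples can be mixed, and the Feferman--Vaught analysis~\cite{fv} shows that formulas can say very little about the
mixtures. The closest earlier work we know is that of Derakhshan and Hrushovski~\cite{dh}, who describe imaginaries in
products and atomless Boolean-valued models, and that of Lifsches and Shelah~\cite{ls}, who show that the random graph is
not interpretable in the monadic theory of order. Our argument is elementary and does not use these results.

The second part of Question~\ref{que:main} needs a different construction. We show that an r.e.\ theory with pairing has
a finite axiomatization in a larger language that preserves both $\nsop$ and the absence of interpretable models
of~$R$ (Theorem~\ref{thm:fin}). It follows that \emph{a single consistent sentence represents all prf and has only $\nsop$
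completions} (Corollary~\ref{cor:sentence}). Here $\nsop$ cannot be improved to simplicity. Finite axiomatizations in a
larger language go back to Kleene~\cite{kleene} and Craig and Vaught~\cite{cv}. The idea of keeping the nonstandard part
of the auxiliary structure harmless is due to Hanf~\cite{hanf} and Peretyat'kin~\cite{per}, whose construction preserves
many model-theoretic properties. We give a short direct construction for the properties that we need.

In the appendix we answer the remaining question, \cite[Question~4.7]{jer}: there is a consistent r.e.\ quantifier-free
theory that is not interpretable in~$\tprf$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Theories and interpretations}

We follow the terminology of~\cite{jer}, except that structures are nonempty unless stated otherwise. Interpretations
are understood in the most general sense. They may be multi-dimensional and piece-wise, they need not preserve equality,
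and they may use parameters from a provably nonempty definable set.

\emph{Definable} means definable with parameters. A structure~$N$ \emph{interprets} a structure~$K$ if $K$ is isomorphic
to the quotient of a structure definable on a subset of some~$N^k$ by a definable congruence. A relation on~$K$ is then
called definable in~$N$ if the corresponding relation on representatives is. Pieces can be merged as soon as there are
two elements. Thus, if a theory~$T$ interprets a theory~$S$ with no finite models, then every model of~$T$ interprets a
model of~$S$.

A \emph{Horn clause} is a disjunction of literals of which at most one is positive. \emph{Horn formulas} are built from
Horn clauses using $\land$, $\forall$, and~$\exists$. A \emph{Horn theory} is a theory axiomatized by Horn sentences.

We will use the following theorem of Kleene~\cite{kleene}; see also~\cite{cv}.
\begin{Thm}\label{thm:kleene}
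Let $T$ be an r.e.\ theory in a finite language~$L$ with no finite models. There is a sentence, in $L$ expanded by
finitely many relation symbols, whose $L$-consequences are exactly the theorems of~$T$.\qed
\end{Thm}

\subsection{Recursive functions and the theory $R$}

A theory $T$ \emph{represents all prf} if there are closed terms $\num n$, $n\in\N$, provably distinct in~$T$, such that
for each prf~$F$ there is a formula $\fii(\vc x,y)$ with
\[T\vdash\fii(\num{n_0},\dots,\num{n_{k-1}},y)\leftrightarrow y=\num m\]
whenever $F(\vc n)=m$. The theory $\tprf$ has a finite-language version $\tprfu$, which represents all prf and
interprets~$\tprf$ \cite[Definition~2.4, Lemma~2.5]{jer}. Its language consists of a constant~$0$ and a symbol for a
particular universal binary prf~$U$ such that $U(0,n)=n+1$. Its axioms are $\num0\ne\num1$ and the true equations
$U(\num n,\num m)=\num k$.

As in~\cite{jer}, the theory $R$ has the language $\p{0,\sucf,+,\cdot,<}$ and the axioms
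\[\num n+\num m=\num{n+m},\qquad\num n\cdot\num m=\num{nm},\qquad x<\num n\leftrightarrow\bigvee_{i<n}x=\num i\]
for $n,m\in\N$, where $\num n$ is $\sucf^n(0)$. It represents all prf, hence all recursive predicates
\cite[Proposition~2.10]{jer}.
\begin{Def}
A theory is \emph{$R$-free} if none of its models interprets a model of~$R$.
\end{Def}
No consistent extension of an $R$-free theory (in the same language) interprets~$R$. By the next lemma, a theory is
$R$-free whenever none of its models interprets an infinite linear order.
\begin{Lem}\label{lem:over}
If $N$ interprets a model of~$R$, then any $\omega_1$-saturated $N'\succeq N$ interprets an infinite linear
order~$\Lambda$ such that every infinite subset of~$\Lambda$ definable in~$N'$ is the domain of a model of~$R$ definable
in~$N'$.
\end{Lem}
\begin{proof}
We identify functions with their graphs. For $m\ge1$, let $\N_m$ be $\{0,\dots,m-1\}$ with the usual order and with the
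operations truncated at $m-1$. Let $\Sigma$ be the set of sentences true in all~$\N_m$. Each axiom of~$R$ holds in all
but finitely many~$\N_m$, hence infinite models of~$\Sigma$ satisfy~$R$.

There are recursive predicates with an extra argument~$w$ that define a copy of $\N_{|Z|}$ on~$Z$ whenever $w$ is the
code of a nonempty finite set $Z\sset\N$. Fix formulas representing them in~$R$. Let $K\model R$ be interpreted in~$N'$.
For $Z\sset K$ and $w\in K$, let $Z_w$ be the structure that these formulas define on~$Z$. Put $K_u=\{x\in K:x<u\}$, and
consider the following first-order conditions on~$u$:
\begin{itemize}
\item $K_u$ is linearly ordered by~$<$, and has at least $n$ elements ($n\in\N$).
\item For every $\vc z$, if the set $Z$ of elements of~$K_u$ with a representative satisfying $\theta(\vc x,\vc z)$ is
nonempty, then $Z_w\model\sigma$ for some~$w$ ($\theta$ a formula, $\sigma\in\Sigma$).
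\end{itemize}
Any finitely many of them hold for large standard~$u$, hence some $u\in K$ satisfies them all. Let $\Lambda=K_u$. If
$Z\sset\Lambda$ is infinite and definable, saturation gives a single $w$ such that $Z_w\model\Sigma$.
\end{proof}

\subsection{Model theory}

A theory is $\nsop$ if none of its completions has the property $\sop$. Stable theories are $\nsop$. An $\nsop$ theory
does not have the strict order property, so its models interpret no infinite linear orders; see \cite[\S2.5]{jer}. We
will handle $\sop$ through the following characterization by Kaplan and Ramsey \cite[Proposition~2.4]{kap-ram}.
\begin{Thm}\label{thm:array}
A complete theory has $\sop$ iff there are a formula $\fii(\vc x,\vc y)$ and tuples $c_{i,0},c_{i,1}$, $i<\omega$, in
one of its models such that
\begin{enumerate}
\item $c_{i,0}$ and $c_{i,1}$ have the same type over $\{c_{h,0},c_{h,1}:h<i\}$ for each~$i$,
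\item $\{\fii(\vc x,c_{i,0}):i<\omega\}$ is consistent, and
\item the formulas $\fii(\vc x,c_{i,1})$, $i<\omega$, are pairwise inconsistent.\qed
\end{enumerate}
\end{Thm}

The facts we need about existentially closed (e.c.) structures are \cite[Theorem~3.7, Corollary~5.10]{jer}:
\begin{Thm}\label{thm:ec}
Let $L$ be a finite language. Every $L$-structure embeds in an e.c.\ one. The e.c.\ $L$-structures are the models of a
decidable theory $\ec_L$, which has quantifier elimination and is $\nsop$.\qed
\end{Thm}

Finally, we recall two facts about structures in a finite relational language. Call two elements adjacent if they occur
together in a tuple of a basic relation. By Gaifman's theorem~\cite{gai}, every formula $\fii(\vc x)$ is equivalent in a
given structure to a \emph{local} one, that is, to a formula whose quantifiers are restricted to elements within a fixed
distance of~$\vc x$. By the Feferman--Vaught theorem~\cite{fv}, a formula $\fii(\vc x,\vc y)$ evaluated in a disjoint
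union $N_0\mathbin{\dot\cup}N_1$, with $\vc x$ in~$N_0$ and $\vc y$ in~$N_1$, is equivalent to a finite disjunction of
conditions of the form ``$N_0\model\psi(\vc x)$ and $N_1\model\chi(\vc y)$''.

\section{Interpretability in Horn theories}\label{sec:horn}

To show that a theory does not interpret~$R$, it is enough to find one tame model. For Horn theories, we can make such a
model out of an arbitrary one. Let $\C$ be the Cantor space. We will repeatedly use the fact that a nonempty clopen
subset of~$\C$ splits into any positive finite number of nonempty clopen sets.
\begin{Def}
For a structure~$M$ in any language, the \emph{Boolean power} $M[\C]$ consists of all locally constant functions
$\C\to M$. Function symbols are evaluated pointwise, and a relation holds of $\vc f$ iff it holds of $\vc f(t)$ in~$M$
for all $t\in\C$.
\end{Def}
By compactness, each tuple $\vc f$ takes only finitely many values. The next two lemmas are versions of classical
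results \cite{horn,fv,burris}; we prove them in the form that we need.
\begin{Lem}\label{lem:pres}
If $\fii(\vc x)$ is a Horn formula and $M\model\fii(\vc f(t))$ for all $t\in\C$, then $M[\C]\model\fii(\vc f)$. In
particular, $M[\C]$ satisfies all Horn sentences true in~$M$.
\end{Lem}
\begin{proof}
By induction on~$\fii$. If all atoms negated in a Horn clause hold in $M[\C]$, they hold at each~$t$. The clause then has
a positive literal, and this literal holds at each~$t$. The steps for $\land$ and~$\forall$ are immediate. For~$\exists$,
choose one witness for each value of~$\vc f$; this gives a locally constant function.
\end{proof}
\begin{Lem}\label{lem:col}
From a formula $\fii(x_0,\dots,x_{k-1})$ we can compute a number~$q$ with the following property. For every~$M$, there is
a colouring $c$ of~$M^k$ by at most $q$ colours such that the truth of $\fii(\vc f)$ in $M[\C]$ depends only on the set
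$\{c(\vc f(t)):t\in\C\}$.
\end{Lem}
\begin{proof}
By induction on~$\fii$. For an atomic formula, colour each tuple by the truth value. For Boolean combinations, take the
product of the colourings. Assume that $c$ works for $\fii(\vc x,y)$. We claim that
\[c'(\vc a)=\{c(\vc a,b):b\in M\},\]
which has at most $2^q$ colours, works for $\exists y\,\fii$.

Let $c'\circ\vc f$ and $c'\circ\vc f'$ have the same range, and let $M[\C]\model\fii(\vc f,g)$. Put
$Z=\{c(\vc f(t),g(t)):t\in\C\}$. Every member of the common range meets~$Z$, and together they cover~$Z$. For each value
$\vc a$ of~$\vc f'$, split its preimage into nonempty clopen sets indexed by the colours $z\in c'(\vc a)\cap Z$. On the
set indexed by~$z$, let $g'$ take a constant value~$b$ such that $c(\vc a,b)=z$. Then $\{c(\vc f'(t),g'(t)):t\in\C\}=Z$,
hence $M[\C]\model\fii(\vc f',g')$.
\end{proof}

All our results on Horn theories will follow from the next statement.
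\begin{Thm}\label{thm:main}
From formulas $\delta(\vc x,\vc z)$, $\ep(\vc x,\vc y,\vc z)$, and $\rho(\vc x,\vc y,\vc z)$ we can compute a number~$n$
with the following property. Assume that in some Boolean power $M[\C]$, with some parameters $\vc p$ for~$\vc z$, these
formulas define the domain, equality, and binary relation of an interpreted structure $\p{G,E}$, where $|G|>n$. Then for
every $k\ge1$, there is $A\sset G$ such that
\begin{enumerate}
\item\label{it:size} $|A|=2^k$,
\item\label{it:hom} $E$ holds either for all ordered pairs of distinct elements of~$A$, or for none, and
\item\label{it:trace} there are at most $n^{4k+4}$ sets of the form $\{a\in A:E(a,b)\}$ with $b\in G$.
\end{enumerate}
\end{Thm}
\begin{proof}
We write tuples without bars, and $f\sim g$ for $\ep(f,g,p)$. By Lemma~\ref{lem:col}, there is a colouring $c$ with
$q$~colours, where $q$ is computed from the three formulas, such that the set
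\[\Sp(f,g)=\{c(f(t),g(t),p(t)):t\in\C\}\]
determines the truth values of $\delta(f,p)$, $\ep(f,g,p)$, and $\rho(f,g,p)$. Put $n=2^q$. As $|G|>n$, there are
representatives $g_0\nsim g_1$ of elements of~$G$ such that
\begin{equation}\label{eq:diag}
\Sp(g_0,g_0)=\Sp(g_1,g_1).
\end{equation}

Let $m=2k+2$ and $\Omega=\{0,\dots,m-1\}$. By splitting each nonempty fibre of $\p{g_0,g_1,p}$ into $m$~parts, we obtain
a partition of~$\C$ into clopen sets $C_i$, $i\in\Omega$, on each of which $\p{g_0,g_1,p}$ takes all its values. For
$X\sset\Omega$, write $X(i)$ for the characteristic function, and let $f_X$ agree with $g_{X(i)}$ on~$C_i$. Then
\[\Sp(f_X,f_Y)=\bigcup_{i\in\Omega}\Sp(g_{X(i)},g_{Y(i)}).\]
By~\eqref{eq:diag}, this set depends only on which of the three cases
\[X(i)<Y(i),\qquad X(i)=Y(i),\qquad X(i)>Y(i)\]
occur for some~$i$. In particular, $\Sp(f_X,f_X)=\Sp(g_0,g_0)$, hence each $f_X$ represents an element of~$G$. We say
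that $X$ and~$Y$ \emph{cross} if all three cases occur.
\begin{Cl}
If $X$ and $Y$ cross, then $f_X\nsim f_Y$.
\end{Cl}
\begin{proof}
Otherwise $f_X\sim f_Y$ holds for all crossing pairs. Since $m\ge4$, the set $\{2\}$ crosses both $\{0\}$ and $\{0,1\}$,
thus $f_{\{0\}}\sim f_{\{0,1\}}$. For the pair $\p{\{0\},\{0,1\}}$, exactly the cases $<$ and~$=$ occur. The same is true
of $\p{\nul,\{0\}}$ and $\p{\{0\},\Omega}$. Consequently,
\[g_0=f_\nul\sim f_{\{0\}}\sim f_\Omega=g_1,\]
a contradiction.
\end{proof}

Consider the $2^k$ sets $X\sset\{0,\dots,2k-1\}$ that contain exactly one of $2j$, $2j+1$ for each $j<k$. Let $A$ consist
of the elements represented by the corresponding~$f_X$. Any two of these sets cross. This gives \ref{it:size} by the
Claim, and \ref{it:hom} because $\Sp$ is the same for all crossing pairs.

For~\ref{it:trace}, let $h$ represent $b\in G$, and put $S_{i,j}=\{c(g_j(t),h(t),p(t)):t\in C_i\}$ for $i\in\Omega$ and
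$j<2$. Then $\Sp(f_X,h)=\bigcup_iS_{i,X(i)}$. Thus, $\{a\in A:E(a,b)\}$ is determined by $2m$ sets of colours, for which
there are at most $n^{2m}=n^{4k+4}$ possibilities.
\end{proof}

\begin{Cor}\label{cor:tame}
Let $M$ be any structure, and $T$ the complete theory of $M[\C]$.
\begin{enumerate}
\item $T^{\mathrm{eq}}$ eliminates $\exists^\infty$: in each definable family of sets of imaginaries, the finite members
have bounded size.
\item No model of~$T$ interprets an infinite linear order, or even an infinite tournament. In particular, $T$ is
$R$-free.
\item No model of~$T$ interprets a model of the theory of the random graph.
\end{enumerate}
\end{Cor}
\begin{proof}
For fixed $\delta,\ep,\rho$, and~$k$, the property in Theorem~\ref{thm:main} is expressed by a sentence, hence it holds
in all models of~$T$. Its clause~\ref{it:size} shows that $|G|>n$ implies that $G$ is infinite. Clause~\ref{it:hom} is
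impossible in a tournament, and $R$-freeness follows by Lemma~\ref{lem:over}. In the random graph, all $2^{2^k}$ subsets
of~$A$ have the form in~\ref{it:trace}, which is more than $n^{4k+4}$ for large~$k$.
\end{proof}

\begin{Cor}\label{cor:horn}
Every consistent Horn theory has an $R$-free completion. It interprets neither~$R$, nor the theory of infinite linear
orders, nor the theory of the random graph.
\end{Cor}
\begin{proof}
If $M$ is a model of the theory, so is $M[\C]$ by Lemma~\ref{lem:pres}. Apply Corollary~\ref{cor:tame}.
\end{proof}

A consistent existential theory follows from the set of closed literals true in one of its models, with all elements
named. This set is a Horn theory. We thus recover Je\v r\'abek's theorem, and we see that the theory of the random graph
is not interpretable in any consistent existential theory, which answers \cite[Question~4.8]{jer}. Corollary~\ref{cor:horn}
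also covers very strong theories, such as the set of all Horn sentences true in the expansion of~$\N$ by all functions
and relations.

Let us now settle the first part of Question~\ref{que:main}. \emph{Combinatory logic} is the first-order theory with
constants $\mathsf K,\mathsf S$, a binary operation written as juxtaposition and associated to the left, and the axioms
\[\mathsf Kxy=x,\qquad\mathsf Sxyz=xz(yz),\qquad\mathsf K\ne\mathsf S.\]
\begin{Cor}\label{cor:cl}
Combinatory logic represents all prf, and does not interpret~$R$.
\end{Cor}
\begin{proof}
The theory is Horn, and it is consistent by the Church--Rosser theorem, hence it does not interpret~$R$. It is classical
\cite[Chapter~4]{hs} that there are closed terms $\num n$ with $\num0xy=y$ and $\num1xy=xy$, and for each prf~$F$ a
closed term~$t_F$, such that the two equations prove $t_F\,\num{n_0}\cdots\num{n_{k-1}}=\num m$ whenever $F(\vc n)=m$. It
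remains to see that the numerals are provably distinct. If $\num n=\num m$ for $n\ne m$, an application of a suitable
$t_F$ gives $\num0=\num1$. Then $\mathsf S=\num0(\mathsf{KK})\mathsf S=\num1(\mathsf{KK})\mathsf S=\mathsf K$.
\end{proof}
The same holds if we add extensionality, as it can be written in the Horn form
$\forall x,y\,\exists z\,(xz=yz\to x=y)$.

We finish the section by showing that Horn clauses are the right hypothesis. We classify theories by the propositional
forms that they use, in the manner of Schaefer~\cite{schaefer}. If $\Gamma$ is a set of propositional formulas, a
\emph{$\Gamma$-sentence} is a prenex sentence whose matrix is a conjunction of literals and of formulas obtained from
members of~$\Gamma$ by substituting atomic formulas for the variables.
\begin{Thm}\label{thm:dich}
For any $\Gamma$, the following are equivalent.
\begin{enumerate}
\item\label{it:d1} Every member of $\Gamma$ is equivalent to a conjunction of Horn clauses.
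\item\label{it:d2} No consistent set of $\Gamma$-sentences interprets~$R$.
\item\label{it:d3} No consistent universal $\Gamma$-sentence implies~$Q$.
\end{enumerate}
\end{Thm}
\begin{proof}
\ref{it:d1}${}\to{}$\ref{it:d2} is Corollary~\ref{cor:horn}, and \ref{it:d2}${}\to{}$\ref{it:d3} holds as $Q$
interprets~$R$.

\ref{it:d3}${}\to{}$\ref{it:d1}: A propositional formula whose set of satisfying assignments is closed under pointwise
conjunction is equivalent to a conjunction of Horn clauses~\cite{horn,schaefer}. Thus, if \ref{it:d1} fails, some
$\gamma\in\Gamma$ is true under assignments $a$ and~$b$, but false under $a\land b$. Let $\gamma'(x)$ result from
$\gamma$ by replacing the $i$th variable with
\[0=0,\qquad x=0,\qquad\sucf(\pred(x))=x,\qquad\text{or}\qquad\sucf(0)=0,\]
according as $\p{a_i,b_i}$ is $\p{1,1}$, $\p{1,0}$, $\p{0,1}$, or $\p{0,0}$. Let $\sigma$ be the universal closure of the
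conjunction of $\gamma'(x)$, $\sucf(x)\ne0$, $\pred(\sucf(x))=x$, and the four recursion equations for $+$ and~$\cdot$.

In $\N$ with the usual predecessor function, the substituted atoms evaluate to~$a$ for $x=0$, and to~$b$ for $x>0$. Thus
$\sigma$ is consistent. In any model of~$\sigma$, an element such that $x\ne0$ and $\sucf(\pred(x))\ne x$ would make the
atoms evaluate to $a\land b$, which is impossible. So every nonzero element is a successor, and the other axioms of~$Q$
are immediate.
\end{proof}

\section{Tame finite axiomatizations}\label{sec:fin}

Corollary~\ref{cor:horn} provides one tame completion. For the second part of Question~\ref{que:main}, we need a sentence
all of whose completions are tame. We would also like them to be $\nsop$, and this does not follow from being Horn: the
theory of strict partial orders with no maximal element is a Horn theory.

We say that a theory \emph{has projections} if its language contains unary functions $l,r$, and it includes the
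theory~$T_0$ with axioms
\[\forall x,y\,\exists z\,(l(z)=x\land r(z)=y),\qquad\exists x,y\;x\ne y.\]
All models of~$T_0$ are infinite.
\begin{Thm}\label{thm:fin}
Let $T$ be an r.e.\ theory with projections in a finite language~$L$. There are a finitely axiomatized theory~$T^*$ in a
language extending~$L$ and a formula $D(x)$ that defines an $L$-substructure in each model of~$T^*$, such that these
substructures are exactly the models of~$T$. Moreover, each of the following properties passes from $T$ to~$T^*$:
\begin{enumerate}
\item\label{it:f1} being $\nsop$,
\item\label{it:f2} having no model that interprets an infinite linear order,
\item\label{it:f3} being $R$-free.
\end{enumerate}
\end{Thm}

We fix $T$ and $L$ until the end of the proof. The plan is to express $T$ by saying that a certain game cannot be won in
any bounded number of moves. A model of~$T^*$ will evaluate the game on a sequence of copies of a model of~$T$, one move
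per copy. There will inevitably be nonstandard copies as well. They will do no harm, because the game needs only one unary
function and a few unary predicates.

Given a function $\pi\colon X\to X$ and sets $A,B\sset X$, we define an operator on subsets of~$X$ by
\begin{equation}\label{eq:phi}
\Phi(Z)=\{x\in A:\pi^{-1}(x)\cap B\sset Z\}\cup\{x\in X\bez A:\pi^{-1}(x)\cap B\cap Z\ne\nul\}.
\end{equation}
The first half of the next proof is the game argument of Svenonius~\cite{sven}.
\begin{Lem}\label{lem:game}
There are $L$-formulas $\alpha(x),\beta(x),\iota(x)$ with the following property. Let $M\model T_0$, and let $\Phi$ be
given by $\pi=l^M$, $A=\alpha(M)$, and $B=\beta(M)$. Then
\[M\model T\iff\iota(M)\cap\Phi^n(\nul)=\nul\text{ for all }n\in\N.\]
\end{Lem}
\begin{proof}
Let $\sigma$ be the sentence from Theorem~\ref{thm:kleene}. By introducing relation symbols for its subformulas, we may
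assume that it has the form $\forall\vc x\,\exists\vc y\,\theta(\vc x,\vc y)$ with $\theta$ quantifier-free. Let
$P_j(\vc t_j(\vc x,\vc y))$, $j<h$, be the atomic subformulas of~$\theta$ whose relation symbols are not in~$L$.

A \emph{record} is a triple $\p{\vc a,\vc b,\tau}$, where $\vc a,\vc b\in M$ and $\tau\in\{0,1\}^h$, such that
$\theta(\vc a,\vc b)$ is true in~$M$ when the $j$th of these atoms is given the value~$\tau_j$. Two records
$\p{\vc a,\vc b,\tau}$ and $\p{\vc a',\vc b',\tau'}$, possibly equal, \emph{clash} if there are $i,j<h$ such that $P_i$
and~$P_j$ are the same symbol, $\vc t_i(\vc a,\vc b)=\vc t_j(\vc a',\vc b')$, and $\tau_i\ne\tau'_j$. The game $G_n$ has
$n$~rounds. In each round, Spoiler chooses~$\vc a$, and Builder extends it to a record. Builder wins if she can always
respond and no two of her records clash.
\begin{Cl}\label{cl:game}
$M\model T$ iff Builder has a winning strategy in $G_n$ for every~$n$.
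\end{Cl}
\begin{proof}
The existence of a winning strategy in~$G_n$ is expressed by an $L$-sentence. This sentence follows from~$\sigma$, hence
from~$T$.

For the converse, we may assume that $M$ is $\omega$-saturated. Call a finite list of records good if for every~$n$,
Builder can continue it for $n$ rounds so that the whole list has no clash. The empty list is good. These conditions are
first-order and get stronger with~$n$, and there are only finitely many~$\tau$. Thus by saturation, Builder can answer
any challenge to a good list so that it stays good. By the usual bookkeeping, we obtain an infinite play in which Spoiler
lists all tuples~$\vc a$ from a countable $M_0\preceq M$ that contains all Builder's responses. As the records do not
clash, they describe an expansion of~$M_0$ satisfying~$\sigma$. Hence $M_0$, and therefore~$M$, is a model of~$T$.
\end{proof}

We now combine the games $G_n$ into one. For each~$k$, the map $z\mapsto\p{l(r^i(z)):i<k}$ sends $M$ onto~$M^k$, and a
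bit can be stored as the equality or inequality of two entries. Thus, objects that consist of a label from a fixed finite
set and a tuple of bounded length can be coded by single elements. Codes are not unique, but decoding is given by
formulas independent of~$M$. In this way, we read each element of~$M$ either as \emph{nil}, or as a pair of a record (its
\emph{head}) and an element (its \emph{tail}), so that all possibilities have codes.

The positions and moves of the combined game are as follows.
\begin{itemize}
\item From $\p{0,u}$, Spoiler moves to $\p{1,u,\vc a}$ for any~$\vc a$, or to $\p{2,u,u}$.
\item From $\p{1,u,\vc a}$, Builder moves to any $\p{0,u'}$ such that $u'$ has tail~$u$ and its head extends~$\vc a$.
\item In $\p{2,u,v}$, Spoiler may replace $u$ or~$v$ with its tail, if it has one. If $u$ and~$v$ have heads that clash,
he may also move to~$\p3$.
\item In $\p3$, it is Builder's turn, and she has no move.
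\end{itemize}
The initial positions are $\p{0,u}$ with $u$ nil. Spoiler wins when it is Builder's turn and she cannot move.

In a play from an initial position, the current~$u$ lists the records played so far. If Spoiler wins~$G_n$, he wins the
combined game in a bounded number of moves: he follows his strategy and, unless Builder is already stuck, walks down the
list to a clashing pair. If Builder wins~$G_n$, her strategy keeps her from losing within the first $n$ moves. By
Claim~\ref{cl:game}, $M\model T$ iff there is no initial position from which Spoiler can force a win in a bounded number
of moves.

Finally, let $\mathrm{pos}(x)$ be the position coded by~$r(x)$, or $\p3$ if $r(x)$ does not code a position. Let
$\alpha(x)$ say that it is Builder's turn in $\mathrm{pos}(x)$, let $\iota(x)$ say that $\mathrm{pos}(x)$ is initial, and
let $\beta(y)$ say that there is a move from $\mathrm{pos}(l(y))$ to $\mathrm{pos}(y)$. By~$T_0$, the positions
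$\mathrm{pos}(y)$ for $y\in l^{-1}(x)\cap B$ are exactly those reachable in one move from $\mathrm{pos}(x)$. By induction
on~$n$, we have $x\in\Phi^n(\nul)$ iff Spoiler can force a win from $\mathrm{pos}(x)$ in fewer than $n$ moves.
\end{proof}

\begin{Def}\label{def:star}
The language of $T^*$ extends $L$ with unary functions $s,\pi$ and unary predicates $A,B,I,W$. Let $D$ be the complement
of the range of~$s$. The axioms of~$T^*$ state:
\begin{enumerate}
\item $s$ is injective, it commutes with~$\pi$, and it preserves $A,B,I$ and their complements.
\item $D$ is an $L$-substructure satisfying~$T_0$. On tuples not contained in~$D$, relations of~$L$ are false, and
functions of~$L$ return their first argument.
\item On~$D$, the function $\pi$ agrees with~$l$, and $A,B,I$ are defined by the relativizations of $\alpha,\beta,\iota$
to~$D$.
\item\label{it:w} $W\cap D=\nul$, and for all~$x$, $s(x)\in W$ iff $x\in\Phi(W)$. Here $\Phi$ is given
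by~\eqref{eq:phi} on the whole universe.
\item\label{it:i} $I\cap W=\nul$.
\end{enumerate}
\end{Def}

Let $N\model T^*$, and let $M$ be the $L$-structure on~$D$. As $s$ is injective, the \emph{levels} $D_n=s^n(D)$ are
pairwise disjoint, the rest of~$N$ is $J=\bigcap_ns^n(N)$, and $s$ permutes~$J$. Since $\pi$ commutes with~$s$, it maps
each level into itself, and $J$ into itself. We regard $J$ as a possibly empty structure in the language
$\p{s,\pi,A,B,I,W}$.

It follows that $\pi^{-1}(D_n)=D_n$, and $s^n\colon D\to D_n$ is an isomorphism with respect to $\pi,A,B,I$. Writing
$\Phi_M$ for the operator from Lemma~\ref{lem:game}, axiom~\ref{it:w} gives
\begin{equation}\label{eq:w}
W\cap D_n=s^n\bigl(\Phi_M^n(\nul)\bigr)
\end{equation}
by induction on~$n$. Thus $M\model T$ by axiom~\ref{it:i} and Lemma~\ref{lem:game}. Conversely, any $M\model T$ arises in
this way from a model of~$T^*$ with domain $M\times\N$: identify $M$ with $M\times\{0\}$, let $s$ be the shift, copy
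$\pi,A,B,I$ to all levels, and define $W$ by~\eqref{eq:w}. This proves the first assertion of Theorem~\ref{thm:fin}. For
the rest, we have to understand~$J$.

\begin{Lem}\label{lem:stable}
Any structure that consists of a permutation~$s$, a unary function~$\pi$ commuting with~$s$, and finitely many unary
predicates has a stable theory.
\end{Lem}
\begin{proof}
Work in a monster model, and let $Z$ be a small set closed under $s$, $s^{-1}$, and~$\pi$. To $x\notin Z$ we attach the
following data: its type over~$\nul$, the least $k$ such that $\pi^k(x)\in Z$ (or $k=\infty$ if there is none), and the
element $\pi^k(x)$ if $k$ is finite. It suffices to show that the data determine the type of~$x$ over~$Z$, as then there
are at most $|Z|+2^{\aleph_0}$ such types.

Let $x,y$ have the same data, and let $f$ be an automorphism such that $f(x)=y$. Put
\[K_x=\begin{cases}
\{z:\pi^i(z)=s^j(\pi^{k-1}(x))\text{ for some }i\in\N,\ j\in\mathbb Z\}&\text{if }k<\infty,\\
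\{z:\pi^i(z)=s^j(\pi^h(x))\text{ for some }i,h\in\N,\ j\in\mathbb Z\}&\text{if }k=\infty,
\end{cases}\]
and define $K_y$ likewise, so that $f(K_x)=K_y$. Both sets are disjoint from~$Z$, and closed under $s$, $s^{-1}$, and
$\pi$-preimages. They are equal or disjoint. Indeed, for $k=\infty$ they are classes of an equivalence relation. For
finite~$k$, we have $z\in K_x$ iff the sequence $z,\pi(z),\dots$ has a last element outside~$Z$, and this element is in
the $s$-orbit of $\pi^{k-1}(x)$.

If $\pi$ takes an element~$z$ of $K_x$ or~$K_y$ out of that set, then $k$ is finite and $\pi(z)$ is in the $s$-orbit of
$\pi^k(x)=\pi^k(y)$. This orbit is fixed pointwise by~$f$. Consequently, the map that acts as $f$ on~$K_x$, as $f^{-1}$
on $K_y\bez K_x$, and as the identity elsewhere is an automorphism. It fixes $Z$ pointwise and sends $x$ to~$y$.
\end{proof}

The \emph{shape} of a finite tuple $a$ in~$N$ specifies for each entry which of the sets $D_0,D_1,\dots,J$ contains it.
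Let $a'$ be the tuple in~$M$ obtained by taking the entries outside~$J$ and moving them down to~$D$ by the appropriate
powers of~$s^{-1}$. Let $a''$ be the tuple of the entries in~$J$. For a fixed shape, $a\mapsto\p{a',a''}$ is a bijection
onto a set of the form $M^i\times J^j$.
\begin{Lem}\label{lem:split}
Let $N\model T^*$.
\begin{enumerate}
\item\label{it:s1} For every formula $\fii$ and every shape, there are finitely many formulas $\psi_j,\chi_j$ such that
for all tuples $a$ of this shape,
\[N\model\fii(a)\iff\text{for some $j$, }M\model\psi_j(a')\text{ and }J\model\chi_j(a'').\]
\item\label{it:s2} The type of $a$ in~$N$ determines its shape, the type of $a'$ in~$M$, and the type of $a''$ in~$J$.
\end{enumerate}
\end{Lem}
\begin{proof}
Replace $s$ and~$\pi$ with their graphs, and the functions of~$L$ with the graphs of their restrictions to~$D$. This does
not change the relations definable without parameters. Elements of~$J$ are now adjacent only to elements of~$J$, and
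elements of a level only to elements of the same or a neighbouring level.

\ref{it:s1}: We may assume that $\fii$ is local. Then there is $n$ such that for all $a$ of the given shape, we can
evaluate $\fii(a)$ in the induced substructure on $D_0\cup\dots\cup D_n\cup J$. This is the disjoint union of~$J$ and a
structure that consists of $n+1$ copies of~$M$. All relations of the latter are definable in~$M$ without parameters,
using~\eqref{eq:w} for~$W$. Apply the Feferman--Vaught theorem.

\ref{it:s2}: Each level, its bijection with~$D$, and the structure~$M$ are definable in~$N$ without parameters. Each
formula is equivalent in~$J$ to a local one, which has the same truth value at~$a''$ in~$J$ and in~$N$.
\end{proof}
Part~\ref{it:s1} also applies to formulas with parameters, which we may append to~$a$.

\begin{proof}[Proof of Theorem~\ref{thm:fin}]
It remains to verify the three preservation properties.

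\ref{it:f1}: Assume that a completion of~$T^*$ has $\sop$. Take $\fii$ and $c_{i,0},c_{i,1}$ as in
Theorem~\ref{thm:array}. By Ramsey's theorem and compactness, we may assume that the sequence of pairs
$\p{c_{i,0},c_{i,1}}$ is indiscernible, and lies in a model~$N$ with a tuple~$a$ that satisfies all $\fii(a,c_{i,0})$.
All the tuples $c_{i,0},c_{i,1}$ then have the same type, hence the same shape.

Apply Lemma~\ref{lem:split}~\ref{it:s1} to $\fii$ and the shape of $\p{a,c_{0,0}}$. After passing to a subsequence, there
is a single~$j$ such that
\[M\model\psi_j(a',c'_{i,0})\quad\text{and}\quad J\model\chi_j(a'',c''_{i,0})\]
for all~$i$. If $h<i$, then either $\psi_j(x',c'_{h,1})\land\psi_j(x',c'_{i,1})$ has no solution in~$M$, or
$\chi_j(x'',c''_{h,1})\land\chi_j(x'',c''_{i,1})$ has no solution in~$J$. Otherwise, the two solutions would combine to a
solution of $\fii(x,c_{h,1})\land\fii(x,c_{i,1})$. By Ramsey's theorem, the same alternative holds throughout an infinite
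subsequence. The condition on types in Theorem~\ref{thm:array} is inherited by subsequences, and by
Lemma~\ref{lem:split}~\ref{it:s2} it passes to both the $M$-parts and the $J$-parts. Thus, the theory of~$M$ or the
theory of~$J$ has $\sop$. Lemma~\ref{lem:stable} excludes the latter, hence $T$ is not $\nsop$.

Properties \ref{it:f2} and~\ref{it:f3} both rest on the following.
\begin{Cl}\label{cl:order}
Let $N\model T^*$ be $\omega_1$-saturated, and let $\Lambda$ be an infinite linear order interpreted in~$N$. There is an
infinite $Z\sset\Lambda$ definable in~$N$ such that $M$ interprets every structure with domain~$Z$ definable in~$N$.
\end{Cl}
\begin{proof}
By saturation, $\Lambda$ is uncountable. Since there are countably many shapes, the representatives of some one shape
cover infinitely many elements of~$\Lambda$. By Lemma~\ref{lem:split}, these representatives form a finite union of
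products $Y'\times Y''$, where $Y'$ is definable in~$M$, and $Y''$ in~$J$. Fix such a product that represents infinitely
many elements.

Each $b\in Y''$ determines a total preorder on~$Y'$, obtained by comparing elements of $Y'\times\{b\}$ in~$\Lambda$. By
Lemma~\ref{lem:split}, these preorders are definable in~$M$. There are only finitely many of them, as they depend on~$b$
only through the truth values of finitely many formulas~$\chi_j$. Symmetrically, the elements of~$Y'$ determine finitely
many total preorders on~$Y''$, definable in~$J$. Each of these has finitely many equivalence classes, as $J$ is stable.

Suppose that the preorders on~$Y'$ also had finitely many classes. Taking common refinements, we would obtain finite
partitions of $Y'$ and~$Y''$ such that the element represented by $\p{a,b}$ depends only on the parts containing $a$
and~$b$. This contradicts the choice of $Y'\times Y''$.

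Thus, some $Y'\times\{b\}$ represents an infinite set~$Z$, which is definable in~$N$. By Lemma~\ref{lem:split}, every
relation on~$Z$ definable in~$N$, including equality, pulls back to a relation on~$Y'$ definable in~$M$.
\end{proof}
If a model of~$T^*$ interprets an infinite linear order, we apply the Claim in an $\omega_1$-saturated elementary
extension, and find that a model of~$T$ interprets the infinite linear order~$Z$. This gives~\ref{it:f2}. If a model
of~$T^*$ interprets a model of~$R$, we apply the Claim to the order from Lemma~\ref{lem:over}. Then $Z$ carries a
definable model of~$R$, which is interpreted in a model of~$T$. This gives~\ref{it:f3}.
\end{proof}

We can now answer the second part of Question~\ref{que:main}.
\begin{Cor}\label{cor:sentence}
There is a consistent finitely axiomatized $\nsop$ theory that represents all prf. In particular, it is $R$-free, and
none of its consistent extensions interprets~$R$.
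\end{Cor}
\begin{proof}
Let $L=\p{0,U,l,r}$ and $T=\ec_L+\tprfu$. By Theorem~\ref{thm:ec}, $T$ is consistent, r.e., and $\nsop$. It has
projections, as any $L$-structure can be extended by a new element with prescribed values of $l$ and~$r$. Thus $T^*$ is
consistent and $\nsop$. Since $D$ is a substructure, $T^*$ proves all quantifier-free sentences of~$T$, hence it
includes~$\tprfu$.
\end{proof}
By \cite[Proposition~5.6]{jer}, every consistent theory that represents all prf has the tree property $\mathrm{TP}_2$.
Thus, we cannot replace $\nsop$ in Corollary~\ref{cor:sentence} with simplicity, $\mathrm{NIP}$, or $\mathrm{NTP}_2$.

Our two constructions can also be combined.
\begin{Cor}\label{cor:both}
Every consistent r.e.\ Horn theory~$H$ in a finite language is interpretable in a consistent finitely axiomatized
$R$-free theory.
\end{Cor}
\begin{proof}
If $H$ has a finite model, take the sentence describing this model. Otherwise, expand a model of~$H$ with new functions
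$l,r$ to a model~$M$ of~$T_0$. Let $T$ consist of $H$, $T_0$, and the sentences that express Theorem~\ref{thm:main} for
all $\delta,\ep,\rho$, and~$k$. This theory is r.e., as $n$ is computable from the formulas. It holds in $M[\C]$, as
$H+T_0$ is Horn. It is $R$-free by the proof of Corollary~\ref{cor:tame}. Thus, $T^*$ has the required properties.
\end{proof}

\section{Conclusion}

The gap between representing recursive functions and interpreting~$R$ does not depend on the use of infinitely many
axioms, or on the absence of universal quantifiers. It is present in a standard theory of computation, combinatory logic,
and there is a single sentence for which it persists in all completions. By Theorem~\ref{thm:dich}, the syntactic resource
that a consistent theory needs in order to interpret~$R$ is a choice between two positive alternatives, such as being
zero or being a successor.

The theory $\ec_L+\tprfu$ is $\nsop$ and also eliminates $\exists^\infty$. We obtained the second property for suitable
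completions of Horn theories, and the first for all completions of a single sentence. We have not shown that one sentence
representing all prf can enforce both.

\appendix
\section{Interpretability in $\tprf$}\label{sec:rep}

By Visser's theorem~\cite{vis:r}, $R$ interprets every r.e.\ theory in a finite language whose finite subtheories have
finite models. This covers all consistent r.e.\ existential theories in finite languages. Je\v r\'abek
\cite[Question~4.7]{jer} asked whether $\tprf$ interprets all consistent r.e.\ existential theories. We show that it does
not.

Let $L=\p{0,U}$. We need a quantitative form of quantifier elimination, which can be read off from
\cite[Lemma~3.2, Definition~3.3, Proposition~3.4]{jer}. Let $\theta$ be a quantifier-free $L$-formula whose set~$\Theta$
of subterms has $m$~elements. Then $\exists\vc y\,\theta$ is equivalent in $\ec_L$ to a disjunction of quantifier-free
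formulas, computable from~$\theta$ and indexed by some of the equivalence relations on~$\Theta$. Each disjunct is built
from terms $t^*$, for certain $t\in\Theta$, and $U(t_0^*,t_1^*)$, for certain $U(t_0,t_1)\in\Theta$, and the set of the
terms~$t^*$ is closed under subterms. Thus, \emph{there are at most $m^m$ disjuncts, each with at most $2m$ distinct
subterms}.

\begin{Thm}\label{thm:rep}
There is a consistent r.e.\ set of quantifier-free sentences in a finite language that is not interpretable in $\tprf$.
\end{Thm}
\begin{proof}
Our theory $V$ has a constant, two unary functions, and a unary predicate~$P$. Its closed terms $\num w$ correspond to
binary words~$w$. For $v\colon\{0,1\}^d\to\{0,1\}$, let $\eta_v$ be the quantifier-free sentence stating that
$P(\num w)$ has the truth value $v(w)$ for each $w\in\{0,1\}^d$. We will diagonalize against interpretations in~$\tprfu$.

A \emph{candidate} consists of the following finite data:
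\begin{itemize}
\item a finite set $Z$ of new elements, and a tuple $\vc p$ in $\N\cup Z$;
\item a finite table that assigns values in $\N\cup Z$ to some pairs from $(\N\cup Z)^2\bez\N^2$;
\item a one-piece translation of the language of~$V$ into~$L$, with parameter variables for~$\vc p$, in which the domain,
relations, and graphs of functions are given by quantifier-free formulas.
\end{itemize}
A candidate determines $L$-structures $N_t$, $t\le\omega$, with domain $\N\cup Z$. The value of $U(a,b)$ in~$N_t$ is
given by the table if it lists $\p{a,b}$, and by the prf~$U$ if $a,b\in\N$ and the computation halts in fewer than
$t$~steps. In all other cases it is~$0$.

For $w\in\{0,1\}^d$, the translation of $P(\num w)$ can be written as an existential formula with $m=O(d)$ subterms,
where the constant depends only on the candidate. Let $\psi_w$ be its quantifier-free equivalent described above, and let
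$v_t(w)$ be the truth value of $\psi_w(\vc p)$ in~$N_t$. For finite~$t$, the function $v_t$ is computable from $t$, $d$,
and the candidate, and $v_t=v_\omega$ for large~$t$.

As $t$ grows, each value $U(a,b)$ changes at most once. List the subterms of a disjunct of~$\psi_w$ so that each term
comes after its proper subterms. By induction on~$i$, the stages split into at most $2^i$ intervals on which the values of
the first $i$ terms are constant. Hence the truth value of the disjunct changes fewer than $2^{2m}$ times. Summing over
all disjuncts and all~$w$, the number of distinct functions~$v_t$ is at most
\begin{equation}\label{eq:count}
2^d\,m^m\,2^{2m}=2^{O(d\log d)}.
\end{equation}

Fix a recursive list of candidates in which each one appears infinitely often. For every~$d$, compute the functions
$v_0,v_1,\dots$ on $\{0,1\}^d$ for the $d$th candidate. Put $\neg\eta_v$ in~$V$ for the first $2^{2^d}-1$ distinct
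functions~$v$ that appear, or for all of them if there are fewer. Then $V$ is r.e. For each~$d$ at least one function is
not excluded, hence $V$ has a model whose elements are the binary words.

Suppose that $V$ is interpretable in $\tprf$. Then it has an interpretation~$\mathcal I$ in~$\tprfu$, which we may take
to be one-piece. Let $K$ be $\N$ with the function~$U$ made total by the value~$0$. All extensions of~$K$ satisfy
$\tprfu$, so an e.c.\ extension of~$K$ contains admissible parameters~$\vc p$ for~$\mathcal I$. Let $\kappa$ be a
quantifier-free formula equivalent in $\ec_L$ to admissibility. We form a candidate as follows. The set $Z$ consists of
the entries of~$\vc p$ and values of subterms of $\kappa(\vc p)$ that lie outside~$\N$. The table records the values
of~$U$ at the pairs outside~$\N^2$ used in the evaluation of $\kappa(\vc p)$. The translation consists of quantifier-free
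equivalents in $\ec_L$ of the formulas of~$\mathcal I$.

Then $K\sset N_\omega\model\kappa(\vc p)$. Thus, in an e.c.\ extension of~$N_\omega$, the interpretation $\mathcal I$
with parameters~$\vc p$ defines a model of~$V$. In this model, $P(\num w)$ holds iff $N_\omega\model\psi_w(\vc p)$. That
is, the model satisfies $\eta_{v_\omega}$ for every length~$d$. Choose $d$ such that our candidate is the $d$th on the
list, and the bound~\eqref{eq:count} is less than~$2^{2^d}$. Then $\neg\eta_{v_\omega}$ is an axiom of~$V$, a
contradiction.
\end{proof}

\end{document}
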